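\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A Vacuum Selection Criterion for Extraordinary Gauge Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine which type II minimal completions of extraordinary gauge mediation survive a high reheating temperature, working at weak coupling and small supersymmetry breaking and keeping the Standard Model gauge interactions. The metastable vacuum is selected if and only if every Jordan block of $\lambda^{-1}m$ has size at least three and the origin is a maximum of the Coleman-Weinberg potential. Such models exist for every messenger number $N\geq3$, with no hierarchy of couplings. For all other type II models we find the sharp bound on the reheating temperature. We also bound the thermal bounce action along every path in messenger field space, and extend the criterion to type III histories at bounded field values.
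\end{abstract}

\maketitle

\section{Introduction}

In calculable models of gauge mediation, leading order gaugino masses require a metastable vacuum \cite{KS}. A model is then viable only if the cooling Universe ends up in that vacuum. The simplest setting for this question is the class of minimal completions of extraordinary gauge mediation (EOGM), introduced by Cheung, Fitzpatrick and Shih \cite{eogm}:
\begin{equation}\label{W}
W=fx+m_{ij}\phi_i\widetilde\phi_j+\lambda_{ij}x\phi_i\widetilde\phi_j .
\end{equation}
There are $N$ messenger pairs in the $5\oplus\bar5$ of $SU(5)$, the K\"ahler potential is canonical, and there is an R-symmetry with $R(x)=2$. This symmetry implies $\det(m+\lambda x)\propto x^n$ \cite{eogm}, and we take the coefficient to be nonzero. Type I models have $\det m\neq0$ and $n=0$, type II models have $\det\lambda\neq0$ and $n=N$, and the rest are type III. Leading order gaugino masses are proportional to $n$. Loops lift the pseudomoduli space $\phi_i=\widetilde\phi_i=0$ and can produce a minimum at $x\neq0$ \cite{shih}, called an EOGM vacuum.

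Katz \cite{katz} studied the thermal history of (\ref{W}) without gauge interactions and argued that every type II model is disfavored unless the reheating temperature is low. Hanken, Kain and Manning \cite{HKM} examined one model of each type numerically and found the same for their type II example. They tested escape to the supersymmetric runaway along one chosen path, and noted that a treatment of all paths was lacking.

Dalianis and Lalak \cite{DL} showed that the thermal masses which messengers receive from gauge interactions can save a metastable vacuum; see also \cite{hisano,FKT}. Their mechanism uses a separate sector to stabilize $x$ and a messenger coupling below about $10^{-4}$. They concluded that it does not work for minimal completions. A second gauge effect is the two-loop thermal logarithm \cite{AD}, which has been used to bound the temperature in dilaton stabilization \cite{BHLR} and has been included in spurion dynamics \cite{HKT}.

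We combine these two known effects and classify all type II models. The outcome is governed by an integer $\nu$, the lowest order to which a messenger mass vanishes at $x=0$. The earlier negative conclusion holds for $\nu\leq2$, which includes the type II example of \cite{HKM,DL}. For $\nu\geq3$ it holds only when the origin attracts $x$ at zero temperature.

Section \ref{sec:V} sets up the potential. Section \ref{sec:II} derives the criterion, gives examples and treats the runaway direction. Section \ref{sec:III} covers types I and III, and the Appendix proves the matrix estimates.

Our derivations are in thermal perturbation theory, with remainders estimated by power counting. As in \cite{katz,HKM}, the cooling is adiabatic and homogeneous: the system starts on the pseudomoduli space at the reheating temperature $T_R$, and $x$ moves continuously downhill. Also as in that work, we count a messenger instability as loss of the EOGM vacuum and do not follow the system beyond it.

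\section{Effective Potential}\label{sec:V}

Write $m_{ij}=m\hat m_{ij}$ and $\lambda_{ij}=\lambda\hat\lambda_{ij}$, with fixed dimensionless matrices $\hat m$ and $\hat\lambda$. We measure all quantities in units of $m$, absorb a factor of $\lambda$ into $x$, and define
\begin{equation}
y=\frac{\lambda f}{m^2},\qquad L=\ln\frac1y,\qquad M(x)=\hat m+x\hat\lambda .
\end{equation}
By the R-symmetry we may take $x\geq0$.

The gauge couplings $g_r$ are fixed nonzero multiples of $\lambda$, however small the multiples are, and the visible Yukawa couplings are $O(\lambda)$. All asymptotic statements refer to the limit
\begin{equation}\label{limit}
y\to0,\qquad \lambda^2L\to0,\qquad y^p/\lambda\to0\ \text{ for all }p>0 .
\end{equation}
Thus $y$ is the smallest parameter, but logarithms need not be resummed. An example is $\lambda=1/L$. We write $A\sim B$ when $A/B$ lies between positive constants.

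\subsection{Zero Temperature}

Let $\sigma_i(x)$ be the singular values of $M$. Those that vanish at the origin are called light, and obey
\begin{equation}\label{light}
\sigma_i=c_ix^{n_i}[1+O(x)],\qquad \nu\equiv\min_i n_i ,
\end{equation}
with positive integers $n_i$ that sum to $n$. For type II the $n_i$ are the sizes of the Jordan blocks of the nilpotent matrix $\hat\lambda^{-1}\hat m$ (see the Appendix).

At order $y^2$ the Coleman-Weinberg potential is $y^2U(x)$. The effective K\"ahler potential \cite{ISS} gives, up to a constant,
\begin{equation}\label{U}
U=\frac5{16\pi^2}\,\partial_u\Big(u\,\partial_u\sum_i\sigma_i^2\ln\sigma_i^2\Big),\qquad u=x^2 .
\end{equation}
The heavy states contribute an analytic function of $u$ near the origin. The light states contribute
\begin{equation}
\frac{5\nu^3}{16\pi^2}\sum_{n_i=\nu}c_i^2\;u^{\nu-1}\ln u+O(u^{\nu-1}).
\end{equation}
The origin therefore attracts $x$ for $\nu=1$ and repels it for $\nu=2$. For $\nu\geq3$,
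\begin{equation}\label{k}
U=U(0)-kx^2+o(x^2),
\end{equation}
and $k$ can have either sign. The function $xU'$ is bounded, and tends to $(5/8\pi^2)\Tr\hat\lambda^\dagger\hat\lambda>0$ at large $x$.

The EOGM vacua are the minima of $U$ at $x>0$. We exclude tuned models by assuming that the critical points at $x>0$ are nondegenerate, and that $k\neq0$ when $\nu\geq3$.

\subsection{Messenger Directions}

In terms of $\chi=(\widetilde\phi,\phi^*)$ the tree-level potential is exactly
\begin{equation}\label{tree}
V_0=(y/\lambda)^2+\chi^\dagger S\chi+Q(\chi),
\end{equation}
where $Q\geq0$ collects the quartic $F$- and $D$-terms, and
\begin{equation}
S=\cM^2+y\cF,\quad
\cM=\begin{pmatrix}0&M^\dagger\\ M&0\end{pmatrix},\quad \cF=\frac{d\cM}{dx}.
\end{equation}
For types II and III, let $-\mu^2$ be the lowest eigenvalue that $S$ attains at any $x$. The Appendix shows that, to leading order,
\begin{equation}\label{mu}
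\mu^2=\frac{\nu+1}2\,cy\left[\frac{(\nu-1)y}{2c}\right]^{\frac{\nu-1}{\nu+1}}\sim y^{\frac{2\nu}{\nu+1}} .
\end{equation}
Here $c$ is the largest $c_i$ with $n_i=\nu$, and $\mu^2=cy$ for $\nu=1$. It also shows that
\begin{equation}\label{Sbound}
S\geq\tfrac12\cM^2-C\mu^2\qquad\text{for all }x .
\end{equation}
This inequality holds for type I as well if we set $\mu=y$. The letter $C$ denotes positive constants independent of $x$, $y$, $\lambda$ and $T$.

A supersymmetric Dirac multiplet of mass $zT$ has free energy $T^4\Phi(z)$. With $E=\sqrt{q^2+z^2}$,
\begin{equation}\label{psi}
\begin{split}
\Phi(z)&=\frac2{\pi^2}\int_0^\infty dq\,q^2\ln\tanh\frac E2,\\
\psi(z)&\equiv z\Phi'(z)=\frac{2z^2}{\pi^2}\int_0^\infty\frac{q^2\,dq}{E\sinh E}.
\end{split}
\end{equation}
The function $h=\psi/z^2$ is positive and decreases from $h(0)=1/2$.

A messenger background mixes the messenger fermions with the gauginos and the goldstino. The resulting thermal mass matrix $\Pi$, computed in the Appendix, satisfies
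\begin{equation}\label{Pi}
2\kappa T^2h(\cM/T)\leq\Pi\leq C\lambda^2T^2 .
\end{equation}
Here $\kappa\sim\lambda^2$ is the smaller of the doublet and triplet values of $\frac12\sum_rg_r^2C_r$, with $C_r$ the quadratic Casimirs. For small $\kappa$ we have $z^2/2+2\kappa h(z)\geq\kappa/2$ at every $z$. Hence
\begin{equation}\label{stable}
S+\Pi\geq\tfrac12\kappa T^2-C\mu^2 .
\end{equation}
The messengers are thus stable on the entire pseudomoduli space whenever
\begin{equation}\label{Tphi}
T\gg T_\phi\equiv\mu/\sqrt\kappa .
\end{equation}

\subsection{Pseudomodulus Direction}

At one loop and $y=0$, each messenger pair contributes $5T^4\psi(\sigma/T)$ to $\partial V/\partial\ln\sigma$. This is exponentially small for $\sigma\gg T$, but a heavy pair still shifts the low energy gauge couplings:
\begin{equation}
\partial g_r^2/\partial\ln\sigma=g_r^4/8\pi^2 .
\end{equation}
The free energy of a supersymmetric plasma contains the term $g^2T^4d_G(C_G+3I)/64$, where $d_G$ is the dimension of the group, $C_G$ its Casimir and $I$ the total index of the chiral fields (see Eqs.~(1) and (2) of \cite{BHLR}). A heavy pair therefore contributes $\gamma T^4$ to $\partial V/\partial\ln\sigma$. For the MSSM plasma, with $SU(5)$ normalization of $\alpha_1$,
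\begin{equation}\label{gamma}
\gamma=\frac{21}4\alpha_3^2+\frac{69}{32}\alpha_2^2+\frac{99}{160}\alpha_1^2\sim\lambda^4 .
\end{equation}
Further light messengers only increase $I$.

Denote the combined contribution of one pair by $T^4\hat\psi(\sigma/T)$. At bounded $z$ we have $\hat\psi=5\psi\,[1+O(\lambda)]$. At large $z$ the Boltzmann term and the logarithm are both positive. Therefore
\begin{equation}\label{psihat}
C^{-1}\min(z^2,\lambda^4)\leq\hat\psi(z)\leq C\min(z^2,1).
\end{equation}

We will need the slope $V'=\partial V/\partial x$ at $\chi=0$ only for $T\lesssim y^{1/2}/\lambda$. We divide the $x$ axis at $x_1=y^{1/(4N)}$.

\emph{Outer region.} Let $x\geq x_1$, with $x$ bounded unless the model is type II. Then all $\sigma_i\gtrsim y^{1/4}$, so $T/\sigma_i$ and $y/\sigma_i^2$ are small by powers of $y$. All messengers can be integrated out, and $\prod_i\sigma_i\propto x^n$ gives
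\begin{equation}\label{outer}
xV'=y^2xU'+n\gamma T^4+o(y^2w+\gamma T^4).
\end{equation}
Here $w=\min(x^2,1)$ if $\nu\geq3$, and $w=1$ otherwise. The remainder contains higher loops, which are small by (\ref{limit}), and terms suppressed by powers of $y$.

\emph{Inner region.} Let $x\leq x_1$, $\nu\geq2$ and $T\gg T_\phi$, and put $\ell=L+1/\lambda$. Then
\begin{equation}\label{inner}
\begin{split}
xV'={}&T^4\sum_{\rm light}n_i\hat\psi(\sigma_i/T)-2ky^2x^2\\
&+O(\ell y^2x^{2\nu-2})+O(\lambda^2T^4x^2).
\end{split}
\end{equation}
Each term in the first line has relative error $o(1)$. For $\nu=2$ the $k$ term is understood to be part of the first remainder.

To derive (\ref{inner}), first set $y=0$. The dependence on the light masses gives the first term. The plasma also depends on $x$ through its couplings, namely the heavy gauge thresholds and the Yukawa couplings of $x$ to the light pairs. This dependence is even in $x$ and starts at two loops, which gives the last term.

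Now restore $y$. The potential is even in $y$, because conjugation by ${\rm diag}(1,-1)$ reverses $\cF$ and fixes $\cM^2$. A gap separates the heavy and light eigenvalues of $S$. Up to Boltzmann factors, the heavy states contribute an analytic function of $x^2$ and $y^2$ that vanishes at $y=0$. This is the $k$ term. After block diagonalization the light scalars have the mass matrix
\begin{equation}\label{SL}
S_L=\cM_L^2+y\cF_L+y^2D,\qquad \cF_L=O(x^{\nu-1}),
\end{equation}
where $D$ is analytic and $\Tr D$ is even in $x$. The estimate for $\cF_L$ follows from (\ref{Fab}).

Two diagrams contribute at order $y^2$. Two insertions of $y\cF_L$ multiply a bubble integral. Both this integral and its derivative with respect to $\ln x$ are $O(\ell)$: the logarithm gives $L$, and the screened static mode gives $T/\sqrt\Pi\sim1/\lambda$. This is the first remainder. One insertion of $y^2D$ multiplies a tadpole, and contributes $O(y^2T^2x^2+\ell y^2x^{2\nu})$ to $xV'$, which is negligible. Further insertions cost positive powers of $\mu^2/\kappa T^2$. This establishes (\ref{inner}).

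\section{Type II}\label{sec:II}

Consider any type II model that has an EOGM vacuum. Then $P\equiv\max_x(-xU')$ is positive, and we define
\begin{equation}\label{Tmax}
T_{\max}=\left(\frac{P}{n\gamma}\right)^{1/4}\sqrt y\;\sim\;\frac{\sqrt y}{\lambda}.
\end{equation}
In ordinary units $\sqrt y$ becomes $\sqrt{\lambda f}$. Our main result is that, in the limit (\ref{limit}), one of two alternatives holds.

\medskip
\noindent\textbf{(A)} \emph{If $\nu\geq3$ and $k>0$, every history with $T_R\gg T_\phi$ ends in an EOGM vacuum, and the messengers are stable throughout. There is no upper bound on $T_R$.}

\medskip
\noindent\textbf{(B)} \emph{In every other model, for any fixed $\delta\in(0,1)$, no history with $T_R\geq(1+\delta)T_{\max}$ reaches an EOGM vacuum without a messenger instability. If $T_R\leq(1-\delta)T_{\max}$, an open set of initial values of $x$ does reach one.}
\medskip

The last statement is immediate. At the point $x_P$ where $-xU'=P$, Eq.~(\ref{outer}) gives $V'<0$ for all $T\leq(1-\delta)T_{\max}$. A system that starts at $x>x_P$ stays in that region, where the messengers are heavy, and ends at a minimum of $U$. The remaining statements are derived in the next three subsections.

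\subsection{Repulsive Origin with $\nu\geq3$}

For the light states $\sigma_i\leq Cx^\nu$. Since $\min(z^2,1)\leq z^{2/\nu}$, Eq.~(\ref{psihat}) gives
\begin{equation}
T^4\sum_{\rm light}n_i\hat\psi(\sigma_i/T)\leq C\,T^{4-2/\nu}x^2 .
\end{equation}
This is negligible compared with $2ky^2x^2$, throughout the inner region, once
\begin{equation}\label{Tx}
T\ll T_x\sim y^{\frac{\nu}{2\nu-1}} .
\end{equation}
So $T_x$ is the temperature at which the plasma can no longer hold $x$ near the origin. Comparison with (\ref{mu}) and (\ref{Tphi}) gives
\begin{equation}\label{ratio}
\frac{T_x}{T_\phi}\sim\lambda\,y^{-\frac{\nu(\nu-2)}{(\nu+1)(2\nu-1)}},
\end{equation}
which diverges for $\nu\geq3$. We can therefore choose $T_*\leq T_R$ with $T_\phi\ll T_*\ll T_x$.

For $T\geq T_*$ the messengers are stable at every $x$, by (\ref{stable}). It is thus unnecessary to know how $x$ moves during that period. At $T=T_*$ we have $\lambda^2T_*^4\ll y^2$ and $\ell x_1^{2\nu-4}\to0$, so (\ref{inner}) reduces to
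\begin{equation}
xV'=-2ky^2x^2[1+o(1)],\qquad 0<x\leq x_1 .
\end{equation}
The origin is a maximum, and the inner region contains no minimum.

For every $T\leq T_*$ we also have $T^4\ll y^2T^{2/\nu}\leq y^2x_1^2$. The thermal term in (\ref{outer}) is then negligible for all $x\geq x_1$, so the minima of $V$ there are those of $U$. Since $U$ rises at large $x$, the system is in an EOGM vacuum at $T_*$ and remains in it. The messenger masses there are of order one, so no later instability occurs. This establishes (A).

\subsection{Attractive Origin}

Suppose that $\nu=1$, or that $\nu\geq3$ and $k<0$. Choose a fixed $x_0$ such that $U'>0$ on $(0,x_0]$. Every EOGM vacuum lies beyond $x_0$.

At $T_1=(1+\delta)T_{\max}$, Eq.~(\ref{outer}) gives
\begin{equation}\label{capture}
xV'\geq y^2P\big[(1+\delta)^4-1\big]+o(y^2)>0
\end{equation}
for all $x\geq x_1$. Whatever happened earlier, the system is at $x<x_0$ when $T=T_1$. At all lower temperatures both terms of (\ref{outer}) push inward at $x_0$, so it never leaves. This establishes (B) for these models.

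The force responsible for (\ref{capture}) is proportional to $n$, as are the gaugino masses. It is absent from a one-loop analysis.

\subsection{The Marginal Case $\nu=2$}

The origin is now repulsive at zero temperature, but (\ref{ratio}) provides no window. We show that the system is caught inside the circle
\begin{equation}
x=x_c\equiv(y/2c)^{1/3}
\end{equation}
and cannot cross it while the messengers are stable.

At $T_1\sim y^{1/2}/\lambda\gg T_\phi$, Eq.~(\ref{capture}) still holds for $x\geq x_1$. For $x_c\leq x\leq x_1$, the first term of (\ref{inner}) is at least
\begin{equation}
C^{-1}\min\left(yx^4/\lambda^2,\;y^2\right),
\end{equation}
by (\ref{psihat}). All other terms are $O(y^2x^2/\lambda^2)$. They are smaller, because $x_c^2\gg y$ and $x_1\ll\lambda$. The system is therefore at $x<x_c$ when $T=T_1$.

On the circle, (\ref{diag}) shows that $S$ has a diagonal entry equal to $-\mu^2$ at leading order, with $\mu\sim y^{2/3}$. Suppose the messengers are stable there at some $T\leq T_1$. The upper bound in (\ref{Pi}) then requires
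\begin{equation}\label{hot}
\mu^2\leq C\lambda^2T^2 .
\end{equation}
Both $S_L$ and $x\partial_xS_L$ are $O(\mu^2)$ on the circle, so the high temperature expansion applies to all light states. Each of the five gauge components contributes
\begin{equation}
\frac{T^2}4\sum_{\rm light}\sigma_i^2-\frac T{6\pi}\Tr(S_L+\Pi)^{3/2}+O(L\mu^4)
\end{equation}
to $V$, apart from a constant and the negligible term $y^2T^2\Tr D/12$. We do not expand the second term in $y$. Its derivative involves only $(S_L+\Pi)^{1/2}=O(\lambda T)$, and stays finite at the edge of stability. The heavy states add $O(y^2x_c^2)=O(\mu^4)$ to $xV'$. Altogether,
\begin{equation}
\begin{split}
xV'\big|_{x_c}={}&\frac52T^2\sum_{\rm light}n_i\sigma_i^2+O(\lambda T^2\mu^2)\\
&+O(L\mu^4)+O(\lambda^2T^4x_c^2).
\end{split}
\end{equation}
The first term is positive and $\sim T^2\mu^2$. By (\ref{hot}) and $T\leq T_1$, the three remainders are smaller by factors of order $\lambda$, $\lambda^2L$ and $y^{1/3}$.

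At every $T\leq T_1$, then, either the messengers are tachyonic on the circle or the force on it points inward. This completes the derivation of (B).

\subsection{Examples}

It remains to show that case (A) occurs. For $N\geq3$ take, in the original variables,
\begin{equation}\label{chain}
W=fx+\lambda x\sum_{i=1}^Ns_i\phi_i\widetilde\phi_i+m\sum_{i=1}^{N-1}\phi_i\widetilde\phi_{i+1},
\end{equation}
with $s_1=s_N=s$ and all other $s_i=1$. The charges $R(\widetilde\phi_i)=-R(\phi_i)=2i$ forbid every other entry of $m_{ij}$ and $\lambda_{ij}$. There is a single Jordan block, so $\nu=N$ and $c=s^2$.

To find $k$ we use
\begin{equation}
\sum_i\sigma_i^2\ln\sigma_i^2=-\int_0^\infty dt\,\ln\Delta(t,u),
\end{equation}
where $\Delta=\det(t+M^\dagger M)$. The identity holds up to cutoff dependent terms that are at most linear in $u$.

By the Cauchy-Binet formula, $\Delta/t^N$ is a sum over sets of nonzero entries of the bidiagonal matrix $M$, no two in the same row or column. Each chosen entry has weight $|M_{ij}|^2/t$. Choosing a diagonal entry excludes its off-diagonal neighbors, and each exclusion costs a factor $t/(1+t)$ relative to $\Delta(t,0)$. The $i$th diagonal entry thus has relative weight $uv_i$, where
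\begin{equation}
v_1=v_N=\frac{s^2}{1+t},\qquad v_{1<i<N}=\frac t{(1+t)^2}.
\end{equation}
Adjacent diagonal entries share one neighbor, so their joint weight has an extra factor $1+1/t$. The coefficient of $u^2$ in $-\ln\Delta$ is therefore
\begin{equation}
\frac12\sum_iv_i^2-\frac1t\sum_iv_iv_{i+1}.
\end{equation}
Its integral over $t$ is
\begin{equation}
s^4+\frac{N-2}6-s^2-\frac{N-3}6 .
\end{equation}
Equations (\ref{U}) and (\ref{k}) now give, for every $N\geq3$,
\begin{equation}\label{kchain}
k=\frac5{4\pi^2}\left(s^2-s^4-\frac16\right).
\end{equation}
The model is in case (A) precisely when $|s^2-\frac12|<1/\sqrt{12}$. An EOGM vacuum then exists automatically, since $U$ falls near the origin and rises at infinity. The condition $k>0$ is open, so the equalities among couplings in (\ref{chain}) are not a tuning. The type II model of \cite{HKM} is the same chain with $N=2$ and $s=1$, and is in case (B).

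For a single block, balancing the two main terms of (\ref{inner}) fixes the coefficient in (\ref{Tx}):
\begin{equation}
T_x^{4-2/\nu}=\frac{2ky^2}{5\nu c^{2/\nu}\Psi_\nu},\qquad
\Psi_\nu=\max_z\frac{\psi(z)}{z^{2/\nu}} .
\end{equation}
Expanding $1/\sinh E$ in (\ref{psi}) gives $\psi=(4z^3/\pi^2)\sum_{j\,\rm odd}K_1(jz)/j$, and standard values of $K_1$ give $\Psi_5\approx0.34$. For $N=5$, $s^2=1/2$ and the doublet value $\kappa\approx0.19$,
\begin{equation}
T_x\approx0.20\,y^{5/9}m,\qquad T_\phi\approx4.5\,y^{5/6}m .
\end{equation}
For example, $m=10^{13}$~GeV and $\lambda f/m=10^5$~GeV give $T_x\approx7\times10^7$~GeV and $T_\phi\approx10^7$~GeV. These are leading order estimates that neglect running. They indicate that the window can be open at scales relevant to gauge mediation.

\subsection{Runaway Direction}

In case (A) the system can stay near the origin well below $T\sim\sqrt f$, when supersymmetric states already have much lower free energy. Local stability does not exclude a first order transition during this period. We now bound its action for all $T\gg T_\phi$, without choosing a path. Other path independent bounds on bounce actions are given in \cite{APL,ST}.

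Away from $\chi=0$ we use
\begin{equation}\label{off}
\begin{split}
V(x,\chi)={}&V(x,0)+\chi^\dagger S\chi+Q(\chi)\\
&+F(x,\chi)-F(x,0),
\end{split}
\end{equation}
where $F$ is the one-loop thermal potential (\ref{F}) of all chiral and vector multiplets. This keeps the tree-level potential exactly. Its one approximation beyond the loop expansion is that boson-fermion splittings are neglected in the $\chi$ dependence of the loop.

Define the radial slope
\begin{equation}
R(x,\chi)=\frac12\frac{d}{d\tau}V(x,\tau\chi)\Big|_{\tau=1}.
\end{equation}
The quartic term contributes $2Q\geq0$. By (\ref{stable}) and (\ref{Fslope}), there is a constant $b>0$ such that, for every $x$,
\begin{equation}\label{R}
R\geq\begin{cases}0,&|\chi|\leq\rho\equiv bT/\lambda,\\ -C\lambda^2T^2|\chi|^2,&|\chi|>\rho .\end{cases}
\end{equation}

Consider any static bounce, with an arbitrary profile for $x$, and let $K=\int d^3r\,|\nabla\chi|^2$. Multiply the field equation of $\chi$ by $\chi^\dagger$ and integrate. This gives $K=-\int d^3r\,R$, and so
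\begin{equation}
K\leq\frac{C\lambda^2T^2}{\rho^4}\int d^3r\,|\chi|^6\leq\frac{C'\lambda^2T^2}{\rho^4}K^3 .
\end{equation}
The first step uses (\ref{R}), and the second is the Sobolev inequality in three dimensions. Either $\chi$ vanishes identically, or $K\geq\rho^2/(\sqrt{C'}\lambda T)$.

Stationarity under rescaling of $r$ makes the action $S_3$ equal to two thirds of the total gradient energy. Every bounce that involves the messengers therefore has
\begin{equation}\label{bounce}
\frac{S_3}T\geq\frac{2K}{3T}\geq\frac{1}{C\lambda^3}.
\end{equation}
In the limit (\ref{limit}), $e^{-S_3/T}$ is smaller than any power of $y$. Bounces with $\chi=0$ only move $x$, and do not affect (A). Below $T_*$ the system is in the EOGM vacuum, and what remains is the usual question of its lifetime, for which we refer to \cite{shih,katz}.

\section{Types I and III}\label{sec:III}

The stability bound (\ref{stable}) and the bounce bound (\ref{bounce}) hold for all three types. Type I models have no light messengers at the origin and no thermal logarithm. In any fixed range of $x$ their messengers are stable at all temperatures, so a history that stays in such a range ends at a minimum of $U$.

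For type III, fix any $X$ large enough that $U'>0$ for $x\geq X$. By (\ref{outer}), the force at $X$ points inward for all $T\leq T_1$. A system that is at $x\leq X$ and $\chi=0$ when $T=T_1$ is then confined to a region where every estimate of section \ref{sec:II} applies. Such a history reaches an EOGM vacuum without a messenger instability if and only if $\nu\geq3$ and $k>0$.

If the singular values of $M$ are bounded away from zero at large $x$, Eq.~(\ref{outer}) holds there too, and (A) and (B) apply without restriction. Otherwise a messenger becomes light at large $x$, and can support the distant thermal minimum found by Katz \cite{katz}. We have not analyzed histories in that region. The type III model of \cite{katz,HKM} has $\nu=1$. In the limit (\ref{limit}), the distant region is therefore its only route to the EOGM vacuum from above $T_{\max}$.

\section{Conclusion}

Gauge interactions cannot be neglected in these models at small supersymmetry breaking, even when they are much weaker than the messenger couplings. In a type II model the thermal logarithm carries $x$ toward the origin above $T_{\max}$ and erases the initial condition. The outcome then depends on which happens first: the release of $x$ at $T_x$, or the messenger instability at $T_\phi$. For small $y$ the release comes first precisely when $\nu\geq3$ and $k>0$. Leading order gaugino masses require only $n=\sum_in_i>0$, so they are compatible with either outcome.

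The classification is asymptotic, and at finite $y$ the ratio (\ref{ratio}) should be checked. It also assumes homogeneous, adiabatic cooling. We have not treated gravitino production or R-strings \cite{strings}, either of which can impose further constraints.

\appendix
\section{Mass Matrices}

\subsection{Scalar Masses}

The matrix $\cM(x)$ is Hermitian and analytic in real $x$. By Rellich's theorem \cite{kato} it has analytic eigenvalues $\epsilon_a=\pm\sigma_i$ and analytic orthonormal eigenvectors $e_a$. This gives (\ref{light}).

For type II, $\det M\propto x^N$ shows that $\hat\lambda^{-1}\hat m$ is nilpotent. Thus $M=\hat\lambda B(x+J)B^{-1}$, with $J$ in Jordan form. Constant invertible factors change singular values only by bounded ratios. A block of $x+J$ of size $j$ has determinant $x^j$, and $j-1$ of its singular values tend to one. The remaining one is therefore $\sim x^j$, which identifies the $n_i$ with the block sizes.

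Let $\Omega_{ab}=e_a^\dagger e_b'$, which is anti-Hermitian. Differentiating $\cM e_b=\epsilon_be_b$ gives
\begin{equation}\label{Fab}
\cF_{ab}=\epsilon_a'\delta_{ab}+(\epsilon_b-\epsilon_a)\Omega_{ab},
\end{equation}
so that $S=\epsilon^2+y\epsilon'+y[\Omega,\epsilon]$. For $0<\eta<1$, put $G=\sqrt\eta\,\epsilon-y\Omega/\sqrt\eta$. The inequality $G^\dagger G\geq0$ is equivalent to
\begin{equation}\label{square}
S\geq(1-\eta)\epsilon^2+y\epsilon'-\frac{y^2}\eta\Omega^\dagger\Omega .
\end{equation}

Rellich's theorem also applies to $\cM/x$ as a function of $1/x$. It shows that $\Omega=O(x^{-2})$ and $|\epsilon_a'|\leq C|\epsilon_a|/x$ at large $x$. Hence $\Omega$ is bounded everywhere. Except for the light states near the origin, $|\epsilon_a'|\leq C|\epsilon_a|$, and so $\epsilon_a^2/4+y\epsilon_a'\geq-Cy^2$. For the light states near the origin, $|\epsilon_a'|\leq C|\epsilon_a|^{1-1/\nu}$, and so
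\begin{equation}
\tfrac14\epsilon_a^2+y\epsilon_a'\geq-Cy^{2\nu/(\nu+1)} .
\end{equation}
Taking $\eta=1/4$ in (\ref{square}) proves (\ref{Sbound}).

The commutator has no diagonal entries. The negative light branch therefore has, at leading order in $x$,
\begin{equation}\label{diag}
S_{aa}=c_i^2x^{2n_i}-n_ic_i\,y\,x^{n_i-1}.
\end{equation}
This is smallest at $x^{n_i+1}=(n_i-1)y/2c_i$, and the most negative value comes from $n_i=\nu$ and $c_i=c$. A diagonal entry bounds the lowest eigenvalue from above. Equation (\ref{square}) gives the matching lower bound when $\eta\to0$ after $y\to0$. This proves (\ref{mu}). As a check, for $n_i=2$ and $c_i=1$ the entry (\ref{diag}) changes sign at $x=(2y)^{1/3}$, the stability boundary given in \cite{HKM}.

\subsection{Thermal Masses}

Let $m_F$ be the full Weyl fermion mass matrix, including gauginos. For a supersymmetric spectrum the thermal potential is
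\begin{equation}\label{F}
F=\frac{T^4}4\Tr\Phi(Z),\qquad Z=\frac1T\begin{pmatrix}0&m_F^\dagger\\ m_F&0\end{pmatrix}.
\end{equation}
Along the ray $\tau\chi$ we have $Z=Z_0+\tau Z_1$, with $\Tr Z_1^2\leq C\lambda^2|\chi|^2/T^2$. The matrix $Z_1$ only connects messenger fermions to the gauginos and the goldstino, which are massless at $\chi=0$. Hence $dF/d\tau=0$ at $\tau=0$. In an eigenbasis of $Z$,
\begin{equation}\label{second}
\frac{d^2F}{d\tau^2}=\frac{T^4}4\sum_{a,b}|(Z_1)_{ab}|^2\,\frac{\Phi'(z_a)-\Phi'(z_b)}{z_a-z_b}.
\end{equation}
At $\tau=0$ this defines $2\chi^\dagger\Pi\chi$. One eigenvalue in each term then vanishes, so the quotient is $h(z)$, which lies in $(0,\frac12]$. The gaugino mixings $\sqrt2g_rT^A\chi$ contribute $T^2\sum_rg_r^2C_r\,h(\cM/T)$ to $\Pi$. The goldstino contribution is nonnegative and $O(\lambda^2T^2)$. This proves (\ref{Pi}).

The function $\Phi''$ is Lipschitz, and it and its derivative decay exponentially. Therefore $\Phi''(z)=\int dt\,\varphi(t)e^{itz}$ with $\varphi$ integrable. The sum in (\ref{second}) equals
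\begin{equation}
\int dt\,\varphi(t)\int_0^1d\theta\,\Tr\big[Z_1e^{it\theta Z}Z_1e^{it(1-\theta)Z}\big].
\end{equation}
For $0\leq\tau\leq1$ it differs from its value at $\tau=0$ by at most
\begin{equation}
\Tr Z_1^2\int dt\,|\varphi(t)|\min\big(2,|t|\,\|Z_1\|\big),
\end{equation}
whatever $Z_0$ is. Integrating over $\tau$ gives
\begin{equation}\label{Fslope}
\left|\frac12\frac{dF}{d\tau}\Big|_{\tau=1}-\chi^\dagger\Pi\chi\right|
\leq\omega\!\left(\frac{\lambda|\chi|}T\right)\lambda^2T^2|\chi|^2 .
\end{equation}
The function $\omega$ is bounded, is independent of $x$, and tends to zero with its argument. This is the estimate used in (\ref{R}).

\begin{thebibliography}{99}
\bibitem{KS} Z.~Komargodski and D.~Shih, JHEP {\bf 04} (2009) 093, arXiv:0902.0030.
\bibitem{eogm} C.~Cheung, A.~L.~Fitzpatrick and D.~Shih, JHEP {\bf 07} (2008) 054, arXiv:0710.3585.
\bibitem{shih} D.~Shih, JHEP {\bf 02} (2008) 091, arXiv:hep-th/0703196.
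\bibitem{katz} A.~Katz, JHEP {\bf 10} (2009) 054, arXiv:0907.3930.
\bibitem{HKM} A.~Hanken, B.~Kain and C.~Manning, arXiv:1306.3898.
\bibitem{DL} I.~Dalianis and Z.~Lalak, arXiv:1012.3157; see also JHEP {\bf 12} (2010) 045, arXiv:1001.4106.
\bibitem{hisano} J.~Hisano, M.~Nagai, S.~Sugiyama and T.~T.~Yanagida, arXiv:0804.2957.
\bibitem{FKT} H.~Fukushima, R.~Kitano and F.~Takahashi, arXiv:1209.1531.
\bibitem{AD} A.~Anisimov and M.~Dine, Nucl.\ Phys.\ B {\bf 619} (2001) 729, arXiv:hep-ph/0008058.
\bibitem{BHLR} W.~Buchm\"uller, K.~Hamaguchi, O.~Lebedev and M.~Ratz, arXiv:hep-th/0404168.
\bibitem{HKT} K.~Hamaguchi, R.~Kitano and F.~Takahashi, arXiv:0908.0115.
\bibitem{ISS} K.~Intriligator, N.~Seiberg and D.~Shih, JHEP {\bf 04} (2006) 021, arXiv:hep-th/0602239.
\bibitem{APL} A.~Aravind, D.~Lorshbough and S.~Paban, arXiv:1401.1230.
\bibitem{ST} R.~Sato and M.~Takimoto, arXiv:1707.01099.
\bibitem{strings} K.~Kamada, T.~Kobayashi, K.~Ohashi and Y.~Ookouchi, arXiv:1303.2740.
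\bibitem{kato} T.~Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966), Chap.~II, Sec.~6.
\end{thebibliography}

\end{document}
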